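\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}
\def\p{\partial}\def\e{\varepsilon}\def\brho{\bar\rho}\def\dd{\,\mathrm{d}}
\def\temp{\mathrm{temp}}\def\rad{\mathrm{rad}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Non-Radial Stability for Hyperelastic Bodies]{Non-Radial Stability of Expanding\\ Self-Gravitating Hyperelastic Bodies}
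\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang and Leslie recently proved that certain self-similarly expanding, self-gravitating hyperelastic balls are stable under radial perturbations of zero total energy. We remove both the symmetry assumption and the energy constraint. If the second variation at the profile is coercive modulo symmetries, then a nearby solution converges to a rotated self-similar solution, expands linearly, or stops expanding, according as its energy in the center-of-mass frame is zero, positive, or negative. Above an explicit spectral gap, the rate of convergence is $t^{-1/6}$, and this is optimal. For materials with large shear modulus we compute the gap to leading order. It changes sign at an explicit mass, beyond which the expansion is radially stable but nonlinearly unstable to dipole perturbations. We also prove that linearly expanding separable solutions are stable, with no symmetry or spectral assumption.
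\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In material coordinates on the closed unit ball $\cB\subset\R^3$, an isolated hyperelastic body moving under its own gravity obeys
\begin{equation}\label{e:main}
\begin{cases}
x_{tt}=\diver DW(Dx)-\cG(x)&\text{in }\cB,\\
DW(Dx)X=0&\text{on }\p\cB,
\end{cases}
\qquad
\cG(x)(X)=G\brho\int_\cB\frac{x(X)-x(Y)}{|x(X)-x(Y)|^3}\dd Y.
\end{equation}
Here $x(t,X)$ is the flow map, $W$ the strain energy, $\brho$ the constant reference density, and $G$ the gravitational constant.

Jang and Leslie constructed separable solutions of \eqref{e:main} in \cite{JL1}. In \cite[Theorem 1.2]{JL2} they proved that a class of these, expanding like $t^{2/3}$, is stable under perturbations that are radial and have exactly zero energy. They left open the non-radial problem and the stability of the other separable motions. This paper treats the first question, and the second for all motions that expand linearly. We begin by fixing the model and the variables, and then state our results and compare them with earlier work.

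\subsection{Dynamics and constitutive assumptions}

\subsubsection{The strain energy}
We assume that $W:GL_+(3,\R)\to\R$ is smooth and, as in \cite{JL1,JL2}, objective, isotropic, and homogeneous of degree $-1$:
\[
W(cQFQ')=c^{-1}W(F),\qquad c>0,\quad Q,Q'\in SO(3).
\]
We put $\kappa=\brho^{1/3}$ and $\gamma=\frac{4\pi}{3}G\brho$, and normalize $W(I)=\kappa$. The function $g(y)=\kappa^{-1}W(\operatorname{diag}(y,1,1))$ then has $g(1)=1$ and $g'(1)=-\frac13$. The system is invariant under Galilean transformations and under
\begin{equation}\label{e:scaling}
x(t,X)\mapsto cQ\,x(c^{-3/2}t,X).
\end{equation}

\subsubsection{Separable solutions}
Let $R=|X|$. A \emph{profile} is a smooth diffeomorphism $\eta_*(X)=\varphi(R)X/R$ of $\cB$, with $\varphi'>0$, that satisfies the boundary condition and $\mu\eta_*=\diver DW(D\eta_*)-\cG(\eta_*)$ for some $\mu\in\R$. With $\lambda=\varphi/R$ and $y_*=\varphi'/\lambda$, one integration of the radial equation in \cite{JL1} gives
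\begin{equation}\label{e:profile}
\kappa\frac{R^3}{\lambda}g'(y_*)=\int_0^R\Big(\mu\lambda^2r^4+\frac{\gamma r^4}{\lambda}-\frac{\kappa r^2g(y_*)}{\lambda}\Big)\dd r,\qquad g'(y_*(1))=0.
\end{equation}
A $C^2$ profile is automatically smooth if $W$ is strongly elliptic along it (by Schauder theory inside $\cB$ and the ODE near $\p\cB$), or under the hypotheses of \cite[Theorem 2.6]{JL2}.

If $q_*^2\ddot q_*=\mu$ and $q_*(0)=1$, then $q_*(t)\eta_*$ solves \eqref{e:main}. We call it \emph{linearly expanding} if $q_*$ is global and $\dot q_*$ has a positive limit. For $\mu<0$, the \emph{self-similar expansion} is
\begin{equation}\label{e:ss}
q_*(t)=(1+\tfrac32v_*t)^{2/3},\qquad v_*=\sqrt{-2\mu}.
\end{equation}

\subsubsection{Energy and angular momentum}
Fix a profile. Let $\mathrm dm$ be the multiple of $\mathrm dX$ for which $\int_\cB|\eta_*|^2\dd m=1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathrm dm)$, and $\|\cdot\|_k$ for the norm of $H^k=H^k(\cB)$. Then \eqref{e:main}, including its boundary condition, says that $x_{tt}+U'(x)=0$ in $(H^1)^*$, where
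\[
U(x)=\int_\cB W(Dx)\dd m-\frac{G\brho}{2}\int_\cB\int_\cB\frac{\mathrm dY\dd m(X)}{|x(X)-x(Y)|}.
\]
Since $U$ is homogeneous of degree $-1$ and $U'(\eta_*)=-\mu\eta_*$, we have $U(\eta_*)=\mu$. The normalized energy and angular momentum
\[
e=\tfrac12\|x_t\|^2+U(x),\qquad \ell=\int_\cB x\times x_t\dd m
\]
are conserved. After a Galilean transformation, any solution is \emph{centered}: $\int x\dd m=\int x_t\dd m=0$.

\subsection{Equations and energies for the perturbation}

\subsubsection{Size and shape}
We split a solution into its size $q$ and shape $\eta$, and rescale time:
\[
q=\|x\|,\qquad \eta=\frac xq,\qquad s=\int_0^tq^{-3/2}\dd t',\qquad v=\frac{q_s}{q}.
\]
Then $x_t=q^{-1/2}(v\eta+\eta_s)$, and \eqref{e:main} becomes
\begin{equation}\label{e:shape}
\eta_{ss}+\tfrac12v\eta_s+\Lambda\eta+U'(\eta)=0,\qquad \Lambda:=v_s-\tfrac12v^2.
\end{equation}
Pairing \eqref{e:shape} with $\eta$, and writing out $e$, we find
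\begin{equation}\label{e:scalars}
\Lambda=\|\eta_s\|^2+U(\eta),\qquad eq=\tfrac12v^2+\tfrac12\|\eta_s\|^2+U(\eta),\qquad v_s=\tfrac12\|\eta_s\|^2+eq.
\end{equation}

\subsubsection{The linearized operator}
Our ellipticity assumption is the G\aa rding inequality customary in the local theory of traction problems:
\begin{equation}\label{e:G}
\langle D^2W(D\eta_*)Dh,Dh\rangle\ge c\|h\|_1^2-C\|h\|^2,\qquad h\in H^1.\tag{G}
\end{equation}
Each $Q\eta_*$, $Q\in SO(3)$, is a critical point of $P=U+\frac\mu2\|\cdot\|^2$. Under \eqref{e:G}, the form $L=P''(\eta_*)$ defines a self-adjoint operator with compact resolvent (Lemma \ref{l:iso}). The symmetries of $U$ give
\[
La=\mu a,\qquad L(a\times\eta_*)=0,\qquad L\eta_*=3\mu\eta_*\qquad(a\in\R^3).
\]
Let $\cN$ be the seven-dimensional span of these eigenfunctions, and let $\nu$ be the lowest eigenvalue of $L$ on $\cN^\perp$. Define $\nu_\rad$ in the same way, using only radial fields $u(R)X$.

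\subsubsection{Perturbation energies and initial conditions}
Fix an integer $J\ge4$. A \emph{solution of order $J$} has $\p_t^jx$ continuous into $H^{J-j}$ for $0\le j\le J$. With $\dist_k(\eta)=\min_{Q\in SO(3)}\|\eta-Q\eta_*\|_k$, its total and temporal perturbation energies are
\[
\cE=\dist_J(\eta)^2+\sum_{j=1}^J\|\p_s^j\eta\|_{J-j}^2,\qquad
\cE_\temp=\|\p_s^J\eta\|^2+\sum_{j=1}^{J-1}\|\p_s^j\eta\|_1^2.
\]
Data $(x_0,x_1)\in H^J\times H^{J-1}$ determine $x_j=\p_t^jx(0)$, $j\le J$, through the interior equation. They are \emph{compatible} if $\p_t^j(DW(Dx)X)|_{t=0}=0$ on $\p\cB$ for $0\le j\le J-2$. Lemma \ref{l:data} provides an infinite-dimensional manifold of such data.

\subsection{Main results, methodology, and related literature}

\begin{THEOREM}\label{t:main}
Let $\eta_*$ be a profile with $\mu<0$ that satisfies \eqref{e:G} and $\nu>0$. Fix $J\ge4$ and $\alpha\in(0,\frac14]$ with
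\begin{equation}\label{e:alpha}
\alpha(1-2\alpha)|\mu|<\nu.
\end{equation}
There are $\theta,C>0$ such that the following holds for all centered compatible data with
\[
\delta:=\|x_0-\eta_*\|_J+\|x_1-v_*\eta_*\|_{J-1}\le\theta.
\]
\begin{enumerate}[label=(\alph*)]
\item If $e=0$, there is a unique global solution of order $J$, and $\cE^{1/2}\le C\delta q^{-\alpha}$. With $q_*$ as in \eqref{e:ss} and some $Q_\infty\in SO(3)$,
\begin{equation}\label{e:decay}
\|q_*^{-1}x-Q_\infty\eta_*\|_J+\|q_*^{1/2}x_t-v_*Q_\infty\eta_*\|_{J-1}\le C\delta(1+t)^{-2\alpha/3}.
\end{equation}
\item If $e>0$, there is a unique global solution of order $4$. It satisfies $\dist_4(\eta)\le C\delta(q^{-\alpha}+e^\alpha)$, and $x/t$ has a nonzero limit in $H^3$.
\item If $e<0$, the solution exists until $\dot q$ vanishes. This happens in finite time, at $q=(1+O(\delta^2))\mu/e$. If $\alpha=\frac14$, then $q$ decreases afterwards, and the solution persists at least until $q\le C(\delta^4+|\ell|^2)$. Up to these times, $\cE^{1/2}\le C(\delta q^{-\alpha}+|\ell|q^{-1/2})$.
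\item If $\alpha=\frac14$ and $\ell=0$, then $C^{-1}\cE(0)\le q^{1/2}\cE\le C\cE(0)$ on the time intervals in (a) and (c).
\end{enumerate}
Within the class of radial solutions, the same holds with \eqref{e:G} replaced by $g''(y_*)>0$ on $[0,1]$, with $\nu$ replaced by $\nu_\rad$, and with $Q_\infty=I$.
\end{THEOREM}

One may take $\alpha=\frac14$ as soon as $\nu>|\mu|/8$. The rate in \eqref{e:decay} is then $t^{-1/6}$, and (d) shows that it cannot be improved.

\begin{REMARK}
Theorem 1.2 of \cite{JL2} assumes radial data, $e=0$, $J\ge5$, $|\varphi''|\le\e R$, and $|\mu|<c\kappa g''(1)$, and it gives an unspecified rate. With the constants chosen there, \cite[Lemma 4.2]{JL2} and \eqref{e:Lrad} below give $g''(y_*)>0$ and $\nu_\rad\ge3|\mu|$. For smooth $W$, that theorem is therefore contained in the radial case of (a), with $\alpha=\frac14$. We do not track finite smoothness of $W$, as \cite{JL2} does.
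\end{REMARK}

Apart from degenerate cases, the condition $\nu>0$ is necessary.

\begin{THEOREM}\label{t:unstable}
Let $\eta_*$ be a profile with $\mu<0$ that satisfies \eqref{e:G}, $\nu<0$, and $\dim\ker L=3$. There are $\theta_0>0$ and centered compatible data, with $e=0$, $\ell=0$, and $\delta$ arbitrarily small, whose solutions reach $\cE=\theta_0^2$ in finite time.
\end{THEOREM}

For linear expansion, on the other hand, the spectrum plays no role.

\begin{THEOREM}\label{t:linear}
Let $q_*\eta_*$ be a linearly expanding solution, with any $\mu\in\R$, whose profile satisfies \eqref{e:G}. Take $J=4$. There are $\theta,C>0$ such that compatible data with $\delta:=\|x_0-\eta_*\|_4+\|x_1-\dot q_*(0)\eta_*\|_3\le\theta$ generate a unique global solution, and for some $\zeta_\infty\in H^4$,
\[
\|x/q_*-\eta_*\|_4\le C\delta,\qquad \|x/q_*-\zeta_\infty\|_3\le C\delta(1+t)^{-1/2}.
\]
\end{THEOREM}

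Finally, we decide when these hypotheses hold for profiles near the identity, which is the regime of \cite{JL1,JL2}. Since $g$ does not determine $W$, we need a bound on $W$ itself.

\begin{THEOREM}\label{t:gap}
For each $M\ge2$ there are $\e_0,C>0$, depending only on $M$, with the following property. Suppose that $\beta:=g''(1)>0$ and $|D^3W(F)|\le M\kappa\beta$ for $|F-I|\le1/M$. Let $\eta_*$ be a profile with $\|D\eta_*-I\|_{L^\infty}\le\e$ and $|\mu|\le\e\kappa\beta$, where $\e\le\e_0$. Then \eqref{e:G} holds, and
\begin{equation}\label{e:gap}
\big|\nu-\tfrac3{17}(5\kappa+9\mu)\big|\le C\e(\kappa+|\mu|).
\end{equation}
The three lowest eigenvalues of $L$ on $\cN^\perp$ all satisfy this bound. The others, and $\nu_\rad$, are at least $\kappa\beta/C$.
\end{THEOREM}

The stability threshold is thus $\mu\approx-\frac59\brho^{1/3}$. Both sides of it occur. Consider
\begin{equation}\label{e:model}
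W=\kappa(\det F)^{-1/3}+\frac\kappa\tau H(F),\qquad H(F)=\tfrac14(\det F)^{-1/3}\big(|F|^2(\det F)^{-2/3}-3\big).
\end{equation}
In Section \ref{ss:example} we construct, for each fixed $\brho$ and all small $\tau>0$, a profile to which Theorem \ref{t:gap} applies with $\e=O(\tau)$ and $\mu=\frac53\kappa-\gamma+O(\tau)$. For small $\tau$, its self-similar expansion is therefore
\[
\text{stable if }\ \tfrac53<\tfrac{4\pi}3G\brho^{2/3}<\tfrac{20}9,\qquad\text{unstable if }\ \tfrac{4\pi}3G\brho^{2/3}>\tfrac{20}9,
\]
in the sense of Theorems \ref{t:main} and \ref{t:unstable}. It is radially stable in both cases.

Separable elastic motions were also constructed by Sideris \cite{Sid} and Calogero \cite{Cal}. Local well-posedness for traction problems goes back to Shibata--Kikuchi \cite{SK} and Koch \cite{Koch}, among others. Andersson, Oliynyk, and Schmidt \cite{AOS} included gravity near a stress-free body. Our profiles are prestressed, so we prove the local theory that we need. For the mass-critical Euler--Poisson system, Had\v zi\'c and Jang \cite{HJ} proved radial stability of expanding stars. The closest non-radial result is due to Had\v zi\'c, Jang, and Lam \cite{HJL}. They treat general perturbations of linearly expanding stars, and irrotational perturbations of self-similar stars with the energy and momentum of the background.

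From \cite{HJ,JL2} we take the scheme of estimating time derivatives and recovering spatial ones by elliptic theory. As in \cite{HJL}, conservation laws control the symmetry modes. The reduction to a linear Neumann condition in \cite{JL2} is not available without symmetry, so we keep the boundary condition in weak form. The variables $(q,\eta,s,v)$ are those McGehee \cite{McG} introduced in celestial mechanics. They confine the unstable direction to a scalar ODE, which lets us drop the constraint $e=0$. Conjugation by $q^{1/4}$ removes the damping, and this gives estimates that are two-sided and survive the change of sign of $v$. Theorem \ref{t:gap} rests on the fact that a large shear modulus does not resist M\"obius transformations.

We do not determine whether the solutions in Theorem \ref{t:main}(c) eventually become singular. We also claim no regularity beyond order $4$ in the linearly expanding regime.

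\section{Preliminaries}

This section collects the linear and local theory. The longer proofs are in the Appendix. Until Section \ref{s:gap}, constants may depend on $W$, the background solution, $J$, and $\alpha$.

\subsection{Calculus for the potential}
Put $Z^{-1}=(H^1)^*$. For $k\ge0$, let $Z^k=H^k\oplus H^{k+1/2}(\p\cB)$ be the space of functionals $h\mapsto\langle f,h\rangle+\int_{\p\cB}b\cdot h$ with $f\in H^k$ and $b\in H^{k+1/2}(\p\cB)$. If $F\in H^{k+1}$ and $k\ge-1$, then $h\mapsto\langle F,Dh\rangle$ belongs to $Z^k$.

\begin{LEMMA}\label{l:calc}
Let $3\le k\le J$. On a small ball about $\eta_*$ in $H^k$, the map $U'$ is smooth into $Z^{k-2}$. For $p\ge1$ and integers $a_i\ge0$ with $a=\sum a_i\le k-1$, we have, uniformly on that ball,
\begin{equation}\label{e:T}
\|U^{(p+1)}(x)[h_1,\dots,h_p]\|_{Z^{k-2-a}}\lesssim\prod_{i=1}^p\|h_i\|_{k-a_i}.
\end{equation}
The gravitational part obeys this bound with $H^{k-1-a}$ in place of $Z^{k-2-a}$.
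\end{LEMMA}

By objectivity the same holds near each $Q\eta_*$. For a curve $x(s)$ and $j\ge1$, write
\begin{equation}\label{e:Rj}
\p_s^jU'(x)=U''(x)\p_s^jx+\cR_j(x).
\end{equation}
The remainder $\cR_j$ is a sum of terms $U^{(p+1)}(x)[\p_s^{j_1}x,\dots,\p_s^{j_p}x]$ with $p\ge2$, $j_i\ge1$, and $\sum j_i=j$. Its derivative has the same form with $\sum j_i=j+1$. Difference quotients justify these formulas whenever \eqref{e:T} covers the resulting terms.

\subsection{The background solution}

\begin{LEMMA}\label{l:iso}
Assume \eqref{e:G}. For all large $K$, the form $L+K$ is coercive on $H^1$, and $L+K:H^{k+2}\to Z^k$ is an isomorphism for $-1\le k\le J-2$. On the radial subspaces this holds under the sole assumption $g''(y_*)>0$.
\end{LEMMA}

\begin{proof}
By Lemma \ref{l:calc}, $\cG'(\eta_*):H^{k+1}\to H^k$ is of lower order. Coercivity follows, and the case $k=-1$ is the Lax--Milgram theorem. For a coercive system with smooth coefficients, an $H^1$ solution with source in $H^k$ and conormal derivative in $H^{k+1/2}(\p\cB)$ lies in $H^{k+2}$ \cite[Theorem 4.18]{McL}. This gives the other cases by induction.

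For radial fields, linearizing the perturbation equation of \cite[Section 1.2]{JL2} gives
\begin{equation}\label{e:Lrad}
L[\xi\eta_*,\xi\eta_*]=\int_\cB\big(\mathsf c\,\xi_R^2+3\mu\xi^2\big)\varphi^2\dd m,\qquad \mathsf c=\kappa\lambda^{-3}g''(y_*).
\end{equation}
If $h=\xi\eta_*=u(R)X$, then $\varphi\xi_R=R(u'-\lambda'u/\lambda)$ and $|Dh|^2=R^2u'^2+R^{-2}(R^3u^2)'$. Integrating by parts,
\[
L[h,h]=\int_\cB\big(\mathsf c|Dh|^2+V|h|^2\big)\dd m+c_0\int_{\p\cB}|h|^2,
\]
with $V$ smooth and radial and $c_0$ constant. Thus $L$ acts on radial fields as a scalar elliptic operator with a Robin condition, applied to each component, and the same theory applies.
\end{proof}

Sections 2--4 and the Appendix use \eqref{e:G} only through this lemma. The radial case of Theorem \ref{t:main} is therefore obtained by restricting all spaces to their $O(3)$-equivariant elements. In that case the rotation closest to $\eta$ in $L^2$ is always $Q=I$.

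\subsection{Local-in-time existence of solutions}

\begin{LEMMA}\label{l:linear}
Let $A(s)$ be bounded symmetric forms on $H^1$, Lipschitz in $s\in[0,T]$, with $A+K$ uniformly coercive for some $K$. Let $\cR$ be Lipschitz into $Z^{-1}$, and let $f\in L^\infty(0,T;L^2)$. For given data in $H^1\times L^2$, the equation $w_{ss}+Aw+\cR=f$ has exactly one solution with $(w,w_s)$ bounded in $H^1\times L^2$. This pair is continuous, and in the sense of distributions
\begin{equation}\label{e:identity}
\frac{\mathrm d}{\mathrm ds}\Big(\tfrac12\|w_s\|^2+\tfrac12A[w,w]+\cR[w]\Big)=\langle f,w_s\rangle+\tfrac12A_s[w,w]+\cR_s[w].
\end{equation}
\end{LEMMA}

\begin{THEOREM}\label{t:lwp}
Assume \eqref{e:G}. There is $r>0$ such that compatible data with $\|x_0-\eta_*\|_J\le r$ generate a unique local solution of order $J$. A solution on $[0,T)$, $T<\infty$, extends past $T$ if $\|x-\eta_*\|_J\le r$ and $\|x_t\|_{J-1}$ is bounded for $t$ near $T$.
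\end{THEOREM}

\begin{LEMMA}\label{l:data}
Assume \eqref{e:G}. Near the data of a separable solution, the compatible data form a smooth submanifold of $H^J\times H^{J-1}$. Its tangent space contains every pair $(h_0,h_1)$ of finite sums of eigenfunctions of $L$. For the solution \eqref{e:ss}, any such pair with $h_0,h_1\in\cN^\perp$ is tangent to a smooth curve of centered compatible data with $e=0$ and $\ell=0$. Both signs of $e$ also occur for centered compatible data with arbitrarily small $\delta$.
\end{LEMMA}

\begin{proof}
Put $\zeta=x/q_*$, and define $s$ using $q_*$ in place of $q$. Then \eqref{e:main} becomes
\begin{equation}\label{e:zeta}
\zeta_{ss}+d\zeta_s+P'(\zeta)=0,\qquad d=\tfrac12q_*^{1/2}\dot q_*.
\end{equation}
By Lemma \ref{l:calc}, the compatible data are the zeros of a smooth map. Write $L=(L_0,L_\p)$ for the interior and boundary parts of $L$. In terms of $(\zeta,\zeta_s)$, the differential of this map is $(h_0,h_1)\mapsto(L_\p h_j)_{j\le J-2}$, where $h_{j+2}+L_0h_j$ is a fixed linear combination of $h_1,\dots,h_{j+1}$.

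Set $u_0=h_0$, $u_1=h_1$, and $u_{j+2}=(L_0+K)u_j$. Then $h_j$ is $\pm u_j$ plus a combination of $u_0,\dots,u_{j-1}$. We can prescribe all the $L_\p u_j$ by taking $u_{J-1}=u_J=0$ and solving downward with Lemma \ref{l:iso}. So the differential is onto, and the implicit function theorem applies. Sums of eigenfunctions lie in its kernel. Finally, at $(\eta_*,v_*\eta_*)$ the differentials of $e$, $\ell$, $\int x_0$, and $\int x_1$ are independent on $\cN\times\cN$ and vanish on $\cN^\perp\times\cN^\perp$. This gives the remaining claims.
\end{proof}

By Lemma \ref{l:calc}, each $\p_s^j\eta(0)\in H^{J-j}$ is a smooth function of $(x_0,x_1)$. Comparing with the background, we obtain for small $\delta$
\begin{equation}\label{e:initial}
\cE(0)^{1/2}+|q(0)-1|+|v(0)-v_*|+|e|+|\ell|\lesssim\delta.
\end{equation}

\section{Equivalence of energies}

In this section we recover spatial regularity from time derivatives. We consider times at which
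\begin{equation}\label{e:regime}
\cE\le\theta_0^2,\qquad eq\le e_0,
\end{equation}
where $\theta_0,e_0\in(0,1]$ are small constants.

\begin{LEMMA}\label{l:equiv}
Assume \eqref{e:G}, $\mu<0$, and $\dim\ker L=3$. If $\theta_0$ is small, then \eqref{e:regime} implies
\[
\cE\lesssim\cE_\temp\qquad\text{and}\qquad\dist_1(\eta)\lesssim\|\eta_s\|+\|\eta_{ss}\|.
\]
\end{LEMMA}

We first record bounds on the scalar unknowns. Since $\|\eta\|=1$, we have $U(\eta)-\mu=P(\eta)-P(\eta_*)=O(\dist_1(\eta)^2)$. By \eqref{e:scalars}, $U(\eta)\le eq\le1$, and so $|v|+|e|q\lesssim1$. Pairing \eqref{e:shape} with $\eta_s$ gives $\Lambda_s=\langle\eta_{ss},\eta_s\rangle-\frac v2\|\eta_s\|^2$. Differentiating this and the last identity of \eqref{e:scalars}, we find inductively that
\begin{equation}\label{e:coeff}
|\p_s^i(\Lambda-\mu)|\lesssim\cE\quad(0\le i\le J-1),\qquad|\p_s^iv|\lesssim\cE+|e|q\quad(1\le i\le J-1).
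\end{equation}
The elliptic step will be used twice, so we state it separately.

\begin{LEMMA}\label{l:elliptic}
Assume \eqref{e:G}. Given $\xi_j\in H^{J-j}$, $0\le j\le J$, put $n=\sum_{j\le J}\|\xi_j\|_{J-j}$ and $n'=\sum_{j\le J-1}\|\xi_j\|_{J-1-j}$. Suppose that
\[
\|\xi_{j+2}+\p_s^jP'(\eta_*+\xi)\|_{Z^{J-2-j}}\lesssim n'+n^2,\qquad0\le j\le J-2,
\]
where the derivative is expanded formally with $\p_s^i\xi=\xi_i$. If $n$ is small, then $n\lesssim\|\xi_{J-1}\|_1+\sum_{j\le J}\|\xi_j\|$.
\end{LEMMA}

\begin{proof}
By \eqref{e:Rj} and \eqref{e:T}, with $k=J$ and $a_i=j_i$, we have $\p_s^jP'(\eta_*+\xi)=L\xi_j+O(n^2)$ in $Z^{J-2-j}$. Lemma \ref{l:iso} gives
\[
\|\xi_j\|_{J-j}\lesssim\|\xi_{j+2}\|_{J-j-2}+n'+n^2.
\]
Descending from $j=J-2$, we get $n\lesssim\|\xi_J\|+\|\xi_{J-1}\|_1+n'+n^2$. By interpolation, $n'\le\e n+C_\e\sum\|\xi_j\|$ for every $\e>0$, and the claim follows.
\end{proof}

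\begin{proof}[Proof of Lemma \ref{l:equiv}]
Fix a time, and apply a constant rotation so that $Q=I$ minimizes $\|\eta-Q\eta_*\|$. Then $\xi=\eta-\eta_*$ is orthogonal to $\ker L=\{a\times\eta_*\}$. For any $Q$ we have $|Q-I|\lesssim\|Q\eta_*-\eta_*\|\le2\|\eta-Q\eta_*\|$, so $\|\xi\|_J\lesssim\dist_J(\eta)$. Equation \eqref{e:shape} reads
\begin{equation}\label{e:xi}
\xi_{ss}+P'(\eta_*+\xi)=-\tfrac12v\xi_s-(\Lambda-\mu)\eta.
\end{equation}
By \eqref{e:coeff}, Lemma \ref{l:elliptic} applies and gives $\cE\lesssim\cE_\temp+\|\xi\|^2$. Next, $P'(\eta)=L\xi+O(\|\xi\|_3\|\xi\|_1)$ in $Z^{-1}$, and $|\Lambda-\mu|\lesssim\|\eta_s\|^2+\|\xi\|_1^2$. The Fredholm alternative and \eqref{e:xi} yield
\[
\|\xi\|_1\lesssim\|L\xi\|_{Z^{-1}}\lesssim\|\eta_s\|+\|\eta_{ss}\|+\theta_0\|\xi\|_1.
\]
Absorbing the last term proves both claims.
\end{proof}

\section{Stability}

The main estimate is the following.

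\begin{THEOREM}\label{t:energy}
Under the hypotheses of Theorem \ref{t:main}, there are $\theta_0,e_0,K_0>0$ with the following property. Along any centered solution satisfying \eqref{e:regime}, there are functions $\cF\approx q^{2\alpha}\cE$ and $\cD\ge0$ such that
\begin{equation}\label{e:F}
\Big|\cF_s+(\tfrac12-2\alpha)v\cD-K_0|\ell|^2(q^{2\alpha-1})_s\Big|\lesssim(\cE^{1/2}+|e|q)\,\cF.
\end{equation}
\end{THEOREM}

We first deduce Theorem \ref{t:main} from this estimate and Theorem \ref{t:linear}. Those two results are proved afterwards.

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The size.} Suppose that \eqref{e:regime} holds on $[0,s_1)$. Then $v_s=\frac12(v^2-v_*^2)+O(\theta_0^2)$, so $v_s\le-\frac14v_*^2$ whenever $|v|\le\frac12v_*$. Hence $[0,s_1)$ consists of at most three consecutive intervals. On the first, $v>\frac12v_*$. On the second, which has length at most $4/v_*$, the function $v$ decreases. On the third, $v<-\frac12v_*$. Thus $q$ increases and then possibly decreases, and since $q_s=vq$,
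\begin{equation}\label{e:qint}
\int_0^sq^p\dd s'\le C_p\max_{[0,s]}q^p,\qquad p\ne0,\quad s<s_1.
\end{equation}
In particular $\int_0^s|e|q\lesssim1$.

If $s_1<\infty$, then as $s\to s_1$ the size $q$ has a positive limit and $\eta$ converges in $L^2$. After a fixed transformation \eqref{e:scaling}, we therefore have $\|x-\eta_*\|_J\lesssim\theta_0$ and $\|x_t\|_{J-1}\lesssim1$ near $s_1$. For small $\theta_0$, Theorem \ref{t:lwp} extends the solution past $s_1$.

\emph{The bootstrap.} Put $B=\delta q^{-\alpha}+|\ell|q^{-1/2}$, and let $\theta\ll\theta_1\ll\theta_0$. Let $[0,s_1)$ be the largest interval on which the solution exists and satisfies $\cE<\theta_0^2$, $\int_0^s\cE^{1/2}<1$, and
\begin{equation}\label{e:exit}
eq<e_0,\qquad B<\theta_1,\qquad v>0\ \text{ if }\alpha<\tfrac14.
\end{equation}
There $(\frac12-2\alpha)v\cD\ge0$. The integral over $[0,s]$ of the positive part of $(q^{2\alpha-1})_s$ is at most $q(s)^{2\alpha-1}$. So \eqref{e:F}, \eqref{e:initial}, and Gr\"onwall's inequality give $\cF\lesssim\delta^2+|\ell|^2q^{2\alpha-1}$. Together with \eqref{e:qint}, this yields
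\begin{equation}\label{e:boot}
\cE^{1/2}\le C_1B,\qquad\int_0^s\cE^{1/2}\le C_1\theta_1,
\end{equation}
with $C_1$ independent of $\theta_1$. Choose $\theta_1$ so that $C_1\theta_1\le\frac12\theta_0$. Then either $s_1=\infty$, or one of the conditions \eqref{e:exit} fails at $s_1$. As long as $v\ge0$, we have $q\ge\frac12$ and $B\lesssim\delta q^{-\alpha}$, so the second condition cannot fail. If $\alpha=\frac14$ and $\ell=0$, then \eqref{e:F} bounds $|\cF_s|$, and Gr\"onwall's inequality in both directions proves (d).

\emph{Zero energy.} If $e\ge0$, then \eqref{e:scalars} gives
\begin{equation}\label{e:v}
v=(v_*^2+2eq)^{1/2}+O(\cE)>\tfrac12v_*.
\end{equation}
For $e=0$ it follows that $s_1=\infty$ and $\cE^{1/2}\lesssim\delta q^{-\alpha}$. Also $t=\int q^{3/2}\dd s\to\infty$. Since $\frac{\mathrm d}{\mathrm dt}q^{3/2}=\frac32v$, we get first $q^{3/2}\approx1+t$, and then $|q/q_*-1|\lesssim\delta(1+t)^{-2\alpha/3}$. Moreover $\int_s^\infty\|\eta_s\|\lesssim\delta q^{-\alpha}$, so $\eta$ converges in $L^2$ at this rate to some $Q_\infty\eta_*$. The rotation realizing $\dist_J(\eta)$ is then within $C\delta q^{-\alpha}$ of $Q_\infty$. Hence $\|\eta-Q_\infty\eta_*\|_J\lesssim\delta q^{-\alpha}$, and \eqref{e:decay} follows from $x=q\eta$ and $x_t=q^{-1/2}(v\eta+\eta_s)$.

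\emph{Positive energy.} By \eqref{e:v}, $s_1<\infty$ and $eq(s_1)=e_0$. After a transformation \eqref{e:scaling}, the data at $s_1$ are within $C\delta e^\alpha$ of $(\eta_*,(v_*^2+2e_0)^{1/2}\eta_*)$. These are the data of a linearly expanding solution that does not depend on $e$. Theorem \ref{t:linear} now gives (b).

\emph{Negative energy.} Since $q\lesssim1/|e|$, the first of the three intervals is bounded. So $v$ reaches zero in finite time, and at that time $eq=\mu+O(\delta^2)$ by \eqref{e:scalars}. If $\alpha=\frac14$, the third interval follows, and $q$ decays exponentially in $s$ until $B=\theta_1$. At that point $q\lesssim\delta^4+|\ell|^2$. With \eqref{e:boot}, this proves (c).
\end{proof}

Applied to the rescaled data at time $t$, \eqref{e:initial} shows that the left side of \eqref{e:decay} controls $\cE^{1/2}$. In case (d) it is therefore at least $c\,\cE(0)^{1/2}(1+t)^{-1/6}$. By Lemma \ref{l:data}, there are such solutions with $\cE(0)>0$. This is the optimality claimed in the Introduction.

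\subsection{Higher-order energy estimate}

We begin the proof of Theorem \ref{t:energy}. For $1\le j\le J-1$, apply $\p_s^j$ to \eqref{e:shape} and put $w_j=q^\alpha\p_s^j\eta$. This gives
\begin{equation}\label{e:wj}
\p_s^2w_j+Aw_j+q^\alpha\cR_j(\eta)=-(\tfrac12-2\alpha)v\,\p_sw_j+f_j
\end{equation}
in $Z^{-1}$, where
\begin{align*}
A&=U''(\eta)+\Lambda-\tfrac12\alpha(1-2\alpha)v^2,\\
f_j&=\alpha v_sw_j-q^\alpha\sum_{i=1}^j\binom ji\Big(\tfrac12\p_s^iv\;\p_s^{j+1-i}\eta+\p_s^i\Lambda\;\p_s^{j-i}\eta\Big).
\end{align*}
By \eqref{e:coeff} and \eqref{e:T},
\[
\|f_j\|\lesssim(\cE^{1/2}+|e|q)\,q^\alpha\cE^{1/2},\qquad|A_s[h,h]|\lesssim(\cE^{1/2}+|e|q)\|h\|_1^2.
\]
In each term of $\cR_j$ and $\p_s\cR_j$ we have $p\ge2$ and $\sum j_i\le J$. We may therefore use \eqref{e:T} with $k=J-1$ and $a_i=j_i-1$, which gives
\begin{equation}\label{e:Rbound}
\|\cR_j\|_{Z^{-1}}+\|\p_s\cR_j\|_{Z^{-1}}\lesssim\cE.
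\end{equation}
This bound includes all the nonlinear boundary terms. Define $\cD=\sum_j\|\p_sw_j\|^2$ and
\[
\cF=\sum_{j=1}^{J-1}\Big(\tfrac12\|\p_sw_j\|^2+\tfrac12A[w_j,w_j]+q^\alpha\cR_j[w_j]\Big)+K_0|\ell|^2q^{2\alpha-1}.
\]
Applying \eqref{e:identity} to \eqref{e:wj} gives \eqref{e:F}, with $q^{2\alpha}\cE$ in place of $\cF$ on the right.

\subsection{Coercivity estimates}

It remains to prove that $\cF\approx q^{2\alpha}\cE$. We use the identities
\begin{equation}\label{e:constraints}
\int_\cB\eta_s\dd m=0,\qquad\langle\eta,\eta_s\rangle=0,\qquad\int_\cB\eta\times\eta_s\dd m=q^{-1/2}\ell.
\end{equation}
The last gives $|\ell|^2q^{-1}\le\cE$, and hence $\cF\lesssim q^{2\alpha}\cE$.

For the lower bound, fix a time and rotate as in the proof of Lemma \ref{l:equiv}. Let $\Pi_\cN$ be the orthogonal projection onto $\cN$. Differentiating \eqref{e:constraints} $j-1$ times, we find
\[
\|\Pi_\cN\p_s^j\eta\|\lesssim\cE+|\ell|q^{-1/2}.
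\]
By \eqref{e:alpha} and Lemma \ref{l:iso}, the form $L-\alpha(1-2\alpha)|\mu|$ is coercive on $H^1\cap\cN^\perp$. By \eqref{e:scalars}, $\frac12v^2\le|\mu|+e_0+C\theta_0^2$. The form $U''(\eta)+\Lambda$ differs from $L$ by $O(\theta_0)$. For small $e_0$ and $\theta_0$, we conclude that $A[h,h]\ge c\|h\|_1^2-C\|\Pi_\cN h\|^2$. Since $q^\alpha\p_s^{j+1}\eta=\p_sw_j-\alpha vw_j$, this and \eqref{e:Rbound} give
\[
q^{-2\alpha}\cF\ge c\,\cE_\temp-C\cE^{3/2}+(K_0-C)|\ell|^2q^{-1}.
\]
Take $K_0\ge C$, apply Lemma \ref{l:equiv}, and decrease $\theta_0$. This completes the proof of Theorem \ref{t:energy}. \qed

\subsection{Linear expansion}

\begin{proof}[Proof of Theorem \ref{t:linear}]
We use \eqref{e:zeta}. Since $q_*\approx1+t$, the variable $s$ ranges over a bounded interval $[0,s_\infty)$, and $s_\infty-s\approx(1+t)^{-1/2}$. We have
\[
d\ge-C,\qquad|d|\lesssim q_*^{1/2},\qquad d_s=d^2+\tfrac12\mu.
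\]
Because $d$ blows up at $s_\infty$, we do not commute with $\p_s^j$. Instead we alternate two operators, as \cite{JL2} does in the radial variable:
\[
\zeta_0=\zeta-\eta_*,\quad\zeta_1=\zeta_s,\quad\zeta_2=(\p_s+d)\zeta_1,\quad\zeta_3=\p_s\zeta_2,\quad\zeta_4=(\p_s+d)\zeta_3.
\]
With all derivatives of $P$ evaluated at $\zeta$, we obtain
\begin{equation}\label{e:chain}
\zeta_2+P'=0,\qquad\zeta_3+P''\zeta_1=0,\qquad\zeta_4+P''\zeta_2+P'''[\zeta_1,\zeta_1]=0,
\end{equation}
and $\p_s\zeta_4+P''\zeta_3+\cR=0$, where
\[
\cR=3P'''[\zeta_1,\zeta_2]-2dP'''[\zeta_1,\zeta_1]+P^{(4)}[\zeta_1,\zeta_1,\zeta_1].
\]
Let $n=\sum_{j\le4}\|\zeta_j\|_{4-j}$ and $N(s)=\sup_{[0,s]}n$. Then $N(0)\lesssim\delta$, and we work on an interval where $N$ is small. The coefficient $d$ is absent from \eqref{e:chain}, so Lemma \ref{l:elliptic} gives
\begin{equation}\label{e:n}
n\lesssim\|\zeta_3\|_1+\sum_{j\le4}\|\zeta_j\|.
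\end{equation}

Put $l=\log(2+t)$. Since $\p_s(q_*^{1/2}\zeta_1)=q_*^{1/2}\zeta_2$ and $\int_0^sq_*^{1/2}\dd s'=\int_0^tq_*^{-1}\dd t'\lesssim l$, we have $q_*^{1/2}\|\zeta_1\|_2\lesssim lN$. Hence $\|d\zeta_1\|_2\lesssim lN$ and $|d|\,\|\zeta_1\|_2^2\lesssim N^2$. Using $\p_s\zeta_1=\zeta_2-d\zeta_1$ and the formula for $d_s$, we see that $\cR_s-d\cR$ is a constant-coefficient combination of $P'''[\zeta_1,\zeta_3]$ and of terms
\[
P^{(3+i)}[u,u',\zeta_1,\dots,\zeta_1],\qquad0\le i\le2,\quad u,u'\in\{\zeta_1,\zeta_2,d\zeta_1\},
\]
with $i$ trailing copies of $\zeta_1$. By \eqref{e:T} with $k=3$,
\[
\|\cR\|_{Z^{-1}}\lesssim N^2,\qquad\|\cR_s-d\cR\|_{Z^{-1}}\lesssim l^2N^2.
\]

Fix $K$ so that $A=P''(\zeta)+K$ is coercive, and put $\cH=\frac12\|\zeta_4\|^2+\frac12A[\zeta_3,\zeta_3]+\cR[\zeta_3]$. The function $w=q_*^{1/2}\zeta_3$ satisfies $w_s=q_*^{1/2}\zeta_4$ and $w_{ss}+Aw+q_*^{1/2}\cR=Kw+dw_s$. So \eqref{e:identity} computes $(q_*\cH)_s$, and we find
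\[
\cH_s=-dA[\zeta_3,\zeta_3]+\tfrac12A_s[\zeta_3,\zeta_3]+K\langle\zeta_3,\zeta_4\rangle+(\cR_s-d\cR)[\zeta_3]\le C(N^2+l^2N^3).
\]
Also $\p_s\sum_{j\le2}\|\zeta_j\|^2\le CN^2$, because $d\ge-C$. Since $\int_0^{s_\infty}l^2\dd s<\infty$, integration and \eqref{e:n} give
\[
N(s)^2\lesssim\delta^2+N(s)^3+\int_0^sN^2.
\]
As $s_\infty<\infty$, Gr\"onwall's inequality and a continuity argument give $N\lesssim\delta$. Theorem \ref{t:lwp} and \eqref{e:scaling} then extend the solution to all $t$. Finally, $\int_s^{s_\infty}\|\zeta_1\|_3\lesssim\delta(1+t)^{-1/2}$ gives the convergence in $H^3$. The limit lies in $H^4$ by weak compactness.
\end{proof}

\subsection{Instability}

\begin{proof}[Proof of Theorem \ref{t:unstable}]
Let $h\in\cN^\perp$ satisfy $Lh=\nu h$ and $\|h\|=1$. Take the curve of data from Lemma \ref{l:data} with tangent $(h,v_*h)$, parametrized by $\tau$. Then $\eta(0)=\eta_*+\tau h+O(\tau^2)$ and $\eta_s(0)=O(\tau^2)$. By \eqref{e:scalars},
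\[
v(0)^2=v_*^2-\nu\tau^2+O(\tau^3),
\]
so $v(0)>v_*$ for small $\tau\ne0$.

Suppose that $\cE<\theta_0^2$ throughout the life of the solution. As in the proof of Theorem \ref{t:main}, it then exists for all $s$, and $v$ is bounded. Since $v_s=\frac12\|\eta_s\|^2$, we get $v\ge v(0)$ and $\int_0^\infty\|\eta_s\|^2<\infty$. Both $\eta_{ss}$ and $\eta_{sss}$ are bounded in $L^2$, so $\|\eta_s\|\to0$, and then $\|\eta_{ss}\|\to0$. Lemma \ref{l:equiv} gives $U(\eta)\to\mu$. Hence $v\to v_*$, a contradiction.
\end{proof}

\section{The spectral gap}\label{s:gap}

We now prove Theorem \ref{t:gap}. In its proof, constants depend only on $M$. We put $\sigma=\kappa+|\mu|$ and write $E^\circ$ for the trace-free symmetric part of a matrix $E$.

\subsection{Estimates on the profile}
Let $\e_1=\sup|y_*-1|\lesssim\e$. For $|y-1|\le\e_1$ we have $\frac12\beta\le g''(y)\le2\beta$. Since $g'(1)=-\frac13$ and $g'(y_*(1))=0$, it follows that $\beta\e_1\gtrsim1$. Thus
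\begin{equation}\label{e:stiff}
\sigma\lesssim\e\kappa\beta.
\end{equation}
Put $\sigma_1=\kappa\beta\e_1$. Then $\kappa|g(y_*)-1|\lesssim\e\sigma_1$, and \eqref{e:profile} at $R=1$ gives
\[
\tfrac15(\mu+\gamma)-\tfrac13\kappa=O\big(\e(\sigma+\gamma+\sigma_1)\big).
\]
So $\gamma\lesssim\sigma+\e\sigma_1$. Now \eqref{e:profile} at general $R$ gives $\sigma_1\lesssim\kappa\sup|g'(y_*)+\frac13|\lesssim\sigma+\e\sigma_1$. Therefore
\begin{equation}\label{e:gamma}
\sigma_1\lesssim\sigma,\qquad W(D\eta_*)=\kappa+O(\e\sigma),\qquad\gamma=\tfrac53\kappa-\mu+O(\e\sigma).
\end{equation}

Differentiating $DW(cQF)=c^{-2}Q\,DW(F)$, we get, for $b\in\R$ and skew-symmetric $\Omega$,
\begin{equation}\label{e:conformal}
D^2W(F)\big[(bI+\Omega)F\big]=(\Omega-2bI)\,DW(F).
\end{equation}
As $DW(I)=-\frac\kappa3I$, the form $D^2W(I)$ is $O(\kappa)$ when one argument is scalar or skew. On trace-free symmetric matrices it is a multiple of the Euclidean form, by isotropy. Testing with $\operatorname{diag}(1,0,0)$ shows that the multiple is $\frac32\kappa\beta+O(\kappa)$. The bound on $D^3W$, with \eqref{e:stiff} and \eqref{e:gamma}, now gives
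\begin{equation}\label{e:hessian}
D^2W(D\eta_*)[E,E]=\tfrac32\kappa\beta|E^\circ|^2+O(\e\kappa\beta|E|^2),\qquad|DW(D\eta_*)|\lesssim\kappa+\sigma_1\lesssim\sigma.
\end{equation}
The gravitational part of $L[h,h']$ is bounded by
\begin{equation}\label{e:grav}
C\gamma\int_\cB\int_\cB\frac{|h(X)-h(Y)|\,|h'(X)-h'(Y)|}{|X-Y|^3}\dd X\dd Y\lesssim\sigma\|h\|_1\|h'\|_1.
\end{equation}

\subsection{Reduction to conformal fields}
The solutions of $(Dk)^\circ=0$ form a ten-dimensional space. It is spanned by translations, rotations, the dilation, and the fields
\[
k_a(z)=2(a\cdot z)z-|z|^2a,\qquad a\in\R^3.
\]
The trace-free Korn inequality \cite[Theorem 1.1]{Dain} states that $\|h\|_1\lesssim\|(Dh)^\circ\|+\|h\|$ for $h\in H^1$. With \eqref{e:hessian}, it gives \eqref{e:G}. By compactness, the term $\|h\|$ in Korn's inequality may be replaced by the norm of the projection of $h$ onto this ten-dimensional space.

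Let $\cC=\{k\circ\eta_*:(Dk)^\circ=0\}$, which contains $\cN$. If $h\perp\cC$, that projection is $O(\e\|h\|)$. So \eqref{e:stiff}, \eqref{e:hessian}, and \eqref{e:grav} give
\begin{equation}\label{e:hard}
L[h,h]\gtrsim\kappa\beta\|h\|_1^2,\qquad h\perp\cC.
\end{equation}
For $u\in\cC$, the matrix $Du$ has the form $(bI+\Omega)D\eta_*$ at each point. So \eqref{e:conformal}--\eqref{e:grav} give
\begin{equation}\label{e:soft}
|L[u,h]|\lesssim\sigma\|u\|\,\|h\|_1,\qquad u\in\cC,\quad h\in H^1.
\end{equation}
The fields $k_a\circ\eta_*$ are even, while $\eta_*$ and $a\times\eta_*$ are odd. Hence $\cC\cap\cN^\perp$ consists of the fields $u_a=k_a\circ\eta_*-\fint_\cB k_a\circ\eta_*$. By rotational symmetry, $L[u_a,u_a]=\nu_0\|u_a\|^2$, where $\nu_0=O(\sigma)$ does not depend on $a$. For $h\perp\cC$, \eqref{e:hard}, \eqref{e:soft}, and \eqref{e:stiff} yield
\[
L[u_a+h,u_a+h]\ge(\nu_0-C\e\sigma)\|u_a\|^2+c\kappa\beta\|h\|^2.
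\]
By the min-max principle, the three lowest eigenvalues on $\cN^\perp$ lie in $[\nu_0-C\e\sigma,\nu_0]$, and the others are at least $c\kappa\beta$. Radial fields in $\cN^\perp$ are odd, hence orthogonal to $\cC$. So $\nu_\rad\ge c\kappa\beta$ as well.

\subsection{The dipole eigenvalue}
It remains to compute $\nu_0$. For $|a|=1$, consider the M\"obius maps
\[
T_\tau(z)=\omega(z)(z-\tau|z|^2a),\qquad\omega(z)=(1-2\tau a\cdot z+\tau^2|z|^2)^{-1}.
\]
We have $T_\tau(z)=z+\tau k_a(z)+O(\tau^2)$. The matrix $DT_\tau$ is $\omega$ times a rotation, and $|T_\tau(z)-T_\tau(z')|^2=\omega(z)\omega(z')|z-z'|^2$. The normalization of $\mathrm dm$ cancels in $\nu_0$, so we compute with averages over $\cB$. Writing $z=\eta_*(X)$ and $z'=\eta_*(Y)$,
\[
P(T_\tau\circ\eta_*)=\fint\frac{W(D\eta_*)}{\omega(z)}-\frac\gamma2\fint\!\!\fint\frac{(\omega(z)\omega(z'))^{-1/2}}{|z-z'|}+\frac\mu2\fint\omega(z)|z|^2.
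\]
Since $P'(\eta_*)=0$, the coefficient of $\tau^2$ is $\frac12L[k_a\circ\eta_*,k_a\circ\eta_*]$. By \eqref{e:gamma}, replacing $W$ by $\kappa$ and $\eta_*$ by the identity changes this coefficient by $O(\e\sigma)$. After averaging over the direction of $a$, it becomes
\[
\kappa\fint R^2-\frac\gamma2\fint\!\!\fint\frac{\frac23|X|^2+\frac13X\cdot Y}{|X-Y|}+\frac\mu6\fint R^4=\frac35\kappa-\frac9{35}\gamma+\frac1{14}\mu.
\]
Here we used $\fint|X-Y|^{-1}\dd Y=\frac32-\frac12R^2$ and $\fint Y|X-Y|^{-1}\dd Y=(\frac12-\frac3{10}R^2)X$. Moreover $\fint|k_a|^2=\frac37$ and $\fint k_a=-\frac15a$, and $L$ acts on constants as multiplication by $\mu$. Using \eqref{e:gamma} once more,
\[
\nu_0=\frac{\frac65\kappa-\frac{18}{35}\gamma+\frac17\mu-\frac1{25}\mu}{\frac37-\frac1{25}}+O(\e\sigma)=\frac{15\kappa+27\mu}{17}+O(\e\sigma).
\]
This proves Theorem \ref{t:gap}. \qed

\subsection{Profiles on both sides of the threshold}\label{ss:example}
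Fix $\brho$ and let $W$ be given by \eqref{e:model}. We have $H(I)=0$, $DH(I)=0$, and $D^2H(I)[E,E]=|E^\circ|^2$. Thus $\beta=\frac49+\frac2{3\tau}$, and the bound on $D^3W$ in Theorem \ref{t:gap} holds with an absolute constant $M$.

We seek $\eta_*=X+\tau u$, with $u\in H^4$ radial and zero on $\p\cB$. The stress $DW(I+\tau Du)$ extends smoothly to $\tau=0$. The map $\cG$ is smooth near the identity, by the proof of Lemma \ref{l:calc}. For radial $u$ we have $\diver(Du)^\circ=\frac23\Delta u$, so at $\tau=0$ the profile equations are
\[
\tfrac23\kappa\Delta u=(\mu+\gamma)X\quad\text{in }\cB,\qquad(Du)^\circ X=\tfrac13X\quad\text{on }\p\cB.
\]
The first gives $u=\frac{3(\mu+\gamma)}{20\kappa}(R^2-1)X$, and the second then gives $\mu+\gamma=\frac53\kappa$. The same computation and the solvability of the Dirichlet problem show that this affine system in $(u,\mu)$ is invertible onto $H^2_\rad\times\R$. For small $\tau$, the implicit function theorem yields a solution with $\|D\eta_*-I\|_{L^\infty}=O(\tau)$ and $\mu=\frac53\kappa-\gamma+O(\tau)$. The energy $W$ is strongly elliptic along it, so it is smooth.

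\appendix
\section*{Appendix}

\noindent\textbf{\underline{Proof of Lemma \ref{l:calc}.}}
Put $n=k-1\ge2$. Composition with a smooth function is a smooth map on $H^n$, and
\[
\|ff'\|_{n-a-b}\lesssim\|f\|_{n-a}\|f'\|_{n-b},\qquad a,b\ge0,\quad a+b\le n.
\]
So $D^{p+1}W(Dx)[Dh_1,\dots,Dh_p]$ is bounded in $H^{n-a}$ by the right side of \eqref{e:T}. This handles the elastic part.

For gravity we pull back the Poisson equation, as in \cite[Section 3.2]{AOS}. Extend $\eta_*$ to a smooth radial diffeomorphism of $\R^3$ that is the identity for large $R$. Let $\mathsf E$ be an extension operator that is bounded on every $H^i$ and produces functions supported in a fixed ball. Then $\tilde x=\eta_*+\mathsf E(x-\eta_*)$ is a $C^1$ diffeomorphism of $\R^3$. If $\psi$ is the Newtonian potential composed with $\tilde x$, then $\nabla\psi\in L^2(\R^3)$ and
\[
\cG(x)=(Dx)^{-T}\nabla\psi,\qquad\diver(\mathsf a\nabla\psi)=3\gamma\mathbf 1_\cB,\qquad\mathsf a=(\det D\tilde x)(D\tilde x)^{-1}(D\tilde x)^{-T}.
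\]
Let $\mathsf a_*$ and $\psi_*$ correspond to $\eta_*$, and put $\widehat H^i=H^i(\cB)\oplus H^i(\R^3\setminus\cB)$. Define $\Pi f=\nabla w$, where $w\in\dot H^1(\R^3)$ solves $\diver(\mathsf a_*\nabla w)=\diver f$. The operator $\Pi$ is bounded on $L^2$. It is bounded on every $\widehat H^i$ by interior regularity and the regularity theorem for transmission problems \cite[Theorem 4.20]{McL}. The latter gives $H^{i+1}$ regularity on each side of $\p\cB$ when the sources are in $H^{i-1}$, the solution has no jump, and its conormal derivative jumps by an element of $H^{i-1/2}(\p\cB)$. The radial field $\nabla\psi_*$ lies in every $\widehat H^i$.

The function $\mathsf b=\mathsf a-\mathsf a_*$ is small in $H^n$, so multiplication by $\mathsf b$ is small on $\widehat H^i$ for $0\le i\le n$. Hence
\[
\cG(x)=(Dx)^{-T}(1+\Pi\mathsf b)^{-1}\nabla\psi_*,
\]
which is smooth in $x$. Each term of $\cG^{(p)}(x)[h_1,\dots,h_p]$ is obtained from $\nabla\psi_*\in\widehat H^n$ by applying, in some order, the operators $\Pi$ and $(1+\Pi\mathsf b)^{-1}$, multiplications by smooth functions of $D\tilde x$, and one multiplication by $D\mathsf Eh_i$ for each $i$. Only the last of these lose derivatives, and they lose $a_i$ each. \qed

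\medskip
\noindent\textbf{\underline{Proof of Lemma \ref{l:linear}.}}
This is a variant of \cite[Chapter 3, Section 8]{LM}. Extend $A$ and $\cR$ as constants, and $f$ as zero, outside $[0,T]$. After adding $Kw$ to both sides, \eqref{e:identity} and Gr\"onwall's inequality bound the Galerkin approximations. This gives a bounded solution on a larger open interval.

The time mollification $w^\e$ of any bounded solution solves the same equation, with $f$ and $\cR$ replaced by $f^\e$ and $\cR^\e+(Aw)^\e-Aw^\e$. These converge to $f$ in $L^2_{\rm loc}(L^2)$ and, by Friedrichs' commutator lemma, to $\cR$ in $H^1_{\rm loc}(Z^{-1})$. The identity \eqref{e:identity} holds for $w^\e$ and for $w^\e-w^{\e'}$. Integrating the latter from a Lebesgue point of $(w,w_s)$ shows that $(w^\e,w_s^\e)$ converges locally uniformly in $H^1\times L^2$. This proves continuity and \eqref{e:identity}. The difference of two solutions can be extended by zero to $s<0$, so it also satisfies \eqref{e:identity}, and it vanishes. \qed

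\medskip
\noindent\textbf{\underline{Proof of Theorem \ref{t:lwp}.}}
In the spirit of \cite{SK}, we couple a linear wave equation for a time derivative to a nonlinear elliptic equation. Fix $K$ large and put $\cA(x)=U'(x)+Kx$. By Lemmas \ref{l:calc} and \ref{l:iso}, for $3\le k\le J$ the map $\cA$ is a diffeomorphism between neighborhoods of $\eta_*\in H^k$ and $\cA(\eta_*)\in Z^{k-2}$. There $\cA'(x)$ is a small perturbation of the isomorphism $\cA'(\eta_*):H^{i+2}\to Z^i$, for $-1\le i\le k-2$. In particular,
\begin{equation}\label{e:Alip}
\|x-x'\|_{i+2}\lesssim\|\cA(x)-\cA(x')\|_{Z^i}.\tag{A.1}
\end{equation}

\emph{Step 1: inversion along curves.} For $3\le k\le J-1$, let $Y_k$ be the space of curves with $\p_t^jx\in C([0,T];H^{\min(k,J-j)})$ for $0\le j\le J-1$. Suppose that $F$ stays near $\cA(\eta_*)$ in $Z^{k-2}$, and that $\p_t^jF\in C([0,T];Z^{\min(k,J-j)-2})$ for the same $j$. We claim that $x=\cA^{-1}F$ lies in $Y_k$, with a bound depending only on these norms of $F$.

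Indeed, $x$ is $C^1$ into $H^k$. For $j=1,\dots,J-2$ in turn, we differentiate
\[
\p_t^jx=\cA'(x)^{-1}\big(\p_t^jF-\cR_j(x)\big).
\]
This is justified by \eqref{e:T} with $a_i=(j_i+k-J)_+$, since in each term of $\p_t\cR_j$ these numbers sum to at most $(j+1+k-J)_+$.

\emph{Step 2: a fixed point.} Let $\cS$ be the set of curves with $\p_t^jx(0)=x_j$ for $j\le J-2$, and $\|\p_t^jx\|_{L^\infty H^{\min(3,J-j)}}\le N$ for $1\le j\le J-1$. It is convex and compact in $C([0,T];H^1)$. If $NT$ and $r$ are small, its elements stay near $\eta_*$ in $H^3$.

For $x\in\cS$, both $U''(x)$ and $\cR_{J-1}(x)\in Z^{-1}$ are Lipschitz in $t$, with constants $C(N)$. To see this, use \eqref{e:T} with $k=3$ and $a_i=(j_i+3-J)_+$. These numbers sum to at most $2$, because $p\ge2$, $\sum j_i=J$, and $J\ge4$. By Lemma \ref{l:linear} we can solve
\begin{equation}\label{e:z}
z_{tt}+U''(x)z+\cR_{J-1}(x)=0,\qquad(z,z_t)(0)=(x_{J-1},x_J).\tag{A.2}
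\end{equation}
For $T\le T(N)$, \eqref{e:identity} gives $\|z\|_1+\|z_t\|+\|z_{tt}\|_{Z^{-1}}\le C_0$, where $C_0$ depends only on a bound for $\|x_1\|_{J-1}$. Define $\bar x$ by $\p_t^{J-1}\bar x=z$ and $\p_t^j\bar x(0)=x_j$ for $j\le J-2$. Put
\[
\Gamma(x)=\cA^{-1}(K\bar x-\bar x_{tt}).
\]
By Step 1, $\Gamma(x)\in Y_3$, with a bound depending only on $C_0$. By compatibility, $\p_t^j\Gamma(x)(0)=x_j$ for $j\le J-2$. So $\Gamma(\cS)\subset\cS$ if we choose first $N$ large and then $T$ small. The same construction, starting from $z_{tt}+U''(x_0)z=0$, shows that $\cS$ is not empty.

To prove continuity, let $x^n\to x$ in $\cS$. Write \eqref{e:z} as
\[
z_{tt}+U''(x)(z-\p_t^{J-1}x)+\p_t^{J-1}U'(x)=0.
\]
By \eqref{e:T}, $U'(x^n)\to U'(x)$ and $U''(x^n)h\to U''(x)h$ in $C([0,T];Z^{-1})$ for every $h\in H^3$. So each weak-$*$ limit point of $z^n$ solves \eqref{e:z}. By uniqueness and compactness, $z^n\to z$ in $C([0,T];L^2)$. Now \eqref{e:Alip} with $i=-1$ gives $\Gamma(x^n)\to\Gamma(x)$.

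Schauder's theorem provides a fixed point $x\in Y_3$. Differentiating $\cA(x)=K\bar x-\bar x_{tt}$ a total of $J-1$ times and using \eqref{e:z}, we get $\cA'(x)(\p_t^{J-1}x-z)=0$. Hence $x=\bar x$. Thus $x$ solves \eqref{e:main}, and $\p_t^Jx=z_t$ is continuous into $L^2$.

\emph{Step 3: uniqueness.} Let $x,x'\in Y_3$ be solutions with the same data. Then $w=x_t-x'_t$ solves $w_{tt}+U''(x)w+\cR=0$, with $\cR=(U''(x)-U''(x'))x'_t$. By \eqref{e:T} and \eqref{e:Alip},
\[
\|\cR\|_{Z^{-1}}\lesssim\|x-x'\|_1,\qquad\|\cR_t\|_{Z^{-1}}\lesssim\|w\|_1+\|x-x'\|_2\lesssim\|w\|_1+\|w_t\|+\|x-x'\|.
\]
Since $x-x'=\int_0^tw$, \eqref{e:identity} and Gr\"onwall's inequality give $w=0$.

\emph{Step 4: regularity and continuation.} Put $F=Kx-x_{tt}=\cA(x)$. If $x\in Y_k$ with $k\le J-2$, then $F$ has the regularity required in Step 1 at level $k+1$. Also $F_t$ is bounded in $H^{k-1}$, so $F$ stays near $\cA(\eta_*)$ in $Z^{k-1}$ after we shrink $T$. By induction, $x\in Y_{J-1}$, for a time $T$ that depends only on a bound for $\|x_1\|_{J-1}$.

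Now $F$ is continuous into $Z^{J-2}$. It lies within $Cr$ of $\cA(\eta_*)$ whenever $\|x-\eta_*\|_J\le r$. For small $r$, the curve $x=\cA^{-1}F$ is continuous into $H^J$ as long as this distance is below $2Cr$. This gives a local solution of order $J$.

For the continuation statement, restart from a time close enough to $T$. By Step 3, this extends the solution past $T$ in the class $Y_{J-1}$. The distance from $F$ to $\cA(\eta_*)$ is at most $Cr$ before $T$, and hence below $2Cr$ slightly beyond $T$. So the extension is of order $J$ there. \qed

\begin{thebibliography}{99}

\bibitem{AOS} L. Andersson, T. A. Oliynyk, and B. G. Schmidt, \emph{Dynamical elastic bodies in Newtonian gravity}, Classical Quantum Gravity 28 (2011), 235006.

\bibitem{Cal} S. Calogero, \emph{On self-gravitating polytropic elastic balls}, Ann. Henri Poincar\'e 23 (2022).

\bibitem{Dain} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. Partial Differential Equations 25 (2006), 535--540.

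\bibitem{HJ} M. Had\v zi\'c and J. Jang, \emph{Nonlinear stability of expanding star solutions of the radially symmetric mass-critical Euler--Poisson system}, Comm. Pure Appl. Math. 71 (2018), 827--891.

\bibitem{HJL} M. Had\v zi\'c, J. Jang, and K. M. Lam, \emph{Nonradial stability of expanding Goldreich--Weber stars}, arXiv:2212.11420.

\bibitem{JL1} J. Jang and T. M. Leslie, \emph{Separable motions for self-gravitating hyperelastic matter}, arXiv:2506.02278.

\bibitem{JL2} J. Jang and T. M. Leslie, \emph{Stability of self-similar expansions for self-gravitating hyperelastic bodies}, arXiv:2611.19102.

\bibitem{Koch} H. Koch, \emph{Mixed problems for fully nonlinear hyperbolic equations}, Math. Z. 214 (1993), 9--42.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

\bibitem{McG} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

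\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{SK} Y. Shibata and M. Kikuchi, \emph{On the mixed problem for some quasilinear hyperbolic system with fully nonlinear boundary condition}, J. Differential Equations 80 (1989), 154--197.

\bibitem{Sid} T. C. Sideris, \emph{Expansion and collapse of spherically symmetric isotropic elastic bodies surrounded by vacuum}, arXiv:2207.00079.

\end{thebibliography}

\end{document}
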